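\documentclass{article}

\usepackage{latexsym}

\newcommand{\sbs}{\subseteq}
\newcommand{\dam}{\Diamond}
\newcommand{\sat}{\models}
\newcommand{\dar}{{\downarrow}}
\newcommand{\R}{{\bf R}}
\newcommand{\sk}{{\sf K}}
\newcommand{\sfl}{{\sf L}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\Rem}[2]{{\sf Rem}^{#1}#2}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newenvironment{definition}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf Definition \arabic{theorem}}\quad}{\par\medskip}
\newenvironment{example}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf Example \arabic{theorem}}\quad}{\par\medskip}
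\newcommand{\qed}{\vrule height5pt width3pt depth0pt}
\newenvironment{proof}{\noindent{\it Proof.}}{{\nobreak\hfill\qed\par\medbreak}}

\title{A Short Proof of the Partition Theorem\\
for Knowledge in Topological Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Georgatos's Partition Theorem for the logic of
knowledge and effort of Moss and Parikh. The splittings are written down in
advance, as one increasing sequence, and a single back-and-forth lemma shows
that they work. No normal form is used. The same lemma gives the reduction
to bases, finite satisfiability and decidability.
\end{abstract}

\section{Introduction}

A measurement does not tell an observer where a point is. It gives her an
open set containing the point, and with more effort she may get a smaller
one. The logic of (Moss and Parikh~\cite{MP}) describes this situation with
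two operators, $\sk$ for what holds throughout the current open set and
$\Box$ for what survives every shrinking of it.

There may be infinitely many opens, but one formula can make only finitely
many distinctions among them. This is the content of the Partition Theorem
of (Georgatos~\cite{G94}), which he used to settle a conjecture of Moss and
Parikh and to prove the logic decidable. His proof builds a splitting of
the topology by recursion on the formula. It adds interiors of truth sets
at $\sk$ and Heyting implications at $\Box$. At each step it has to
determine how the new classes of opens lie in the old ones, and to compute
the new truth sets.

The shortest alternative known to us goes through normal forms. These appear
in (Georgatos~\cite{G93}); see also (Dabrowski et al.~\cite{DMP}). Their most
economical use is in (Baltag et al.~\cite{BOV}) and (\"Ozg\"un~\cite{OZ}),
where effort is eliminated in favour of an interior operator ${\sf int}$.
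One isolates the formulae $\alpha,\beta,\gamma_j$ built from atoms by Boolean
connectives and ${\sf int}$, whose truth depends on the point alone. One
proves that every formula in $\sk$ and ${\sf int}$ is equivalent to a
disjunction of formulae
$\alpha\land\sk\beta\land\bigwedge_j\sfl\gamma_j$, where $\sfl$ is the dual
of $\sk$. With $\dam$ the dual of $\Box$, one then verifies
$$\dam\Big(\alpha\land\sk\beta\land\bigwedge_j\sfl\gamma_j\Big)
\;\leftrightarrow\;
\alpha\land{\sf int}\,\beta\land\bigwedge_j\sfl({\sf int}\,\beta\land\gamma_j)$$
and removes the effort operators by a further induction. To reach the
Partition Theorem it remains to extract splittings from the normal forms
and to make them increase with the formula.

From that argument we keep one idea, which underlies the displayed
equivalence: an open set should be shrunk by intersecting it with an
interior. We dispense with the second language, the normal form theorem and
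the elimination procedure. In their place we cut the {\em points} into
finitely many blocks, and show directly that a formula sees only the block
of the current point and the blocks met by the current open set. This is the
semantic counterpart of the normal form, and its proof is one induction in
which only $\Box$ needs an argument. It allows both the point and the open
set to vary. Fixing the point gives the stability assertion of the Partition
Theorem, and fixing the open set gives the assertion about truth sets.

The method is the familiar bounded back-and-forth of Ehrenfeucht and
Fra\"{\i}ss\'e. Games and bisimulations for the interior operator are found
in (Aiello and van Benthem~\cite{AB}), and for subset spaces in
(Ba\c{s}kent~\cite{BA}). The use of finite Boolean algebras of sets to
obtain finite topological models goes back to (McKinsey~\cite{MK}). The
theorems below are Georgatos's, and what we offer is the proof. It depends
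on none of the results just cited.

Section 2 fixes the language and its semantics, and section 3 proves the
Partition Theorem. In sections 4 and 5 we recover its applications to bases
and to finite models.

\section{The logic}

Let $A_1,A_2,\ldots$ list the countably many atomic formulae, among them
$\top$ and $\bot$. The language $\cl$ is obtained from these with $\neg$,
$\land$, $\sk$ and $\Box$. We write $\sfl$ for $\neg\sk\neg$ and $\dam$ for
$\neg\Box\neg$.

\begin{definition}
A {\em model} $\langle X,\co,i\rangle$ consists of a set $X$, a family $\co$
of subsets of $X$, and a map $i$ from atomic formulae to subsets of $X$ with
$i(\top)=X$ and $i(\bot)=\emptyset$. It is {\em topological} if $\co$ is a
topology on $X$. A {\em pair} of the model is an $(x,U)$ with $x\in U\in\co$.
Satisfaction at pairs has the classical clauses for $\neg$ and $\land$, and
$$
\begin{array}{lll}
x,U\sat A_k & \hbox{iff} & x\in i(A_k),\\
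x,U\sat\sk\phi & \hbox{iff} & x',U\sat\phi\hbox{ for every }x'\in U,\\
x,U\sat\Box\phi & \hbox{iff} & x,U'\sat\phi\hbox{ for every }U'\in\co
\hbox{ with }x\in U'\sbs U.
\end{array}
$$
A formula is {\em valid} in the model if it holds at every pair, and
{\em satisfiable} in the model if it holds at some pair.
\end{definition}

We write $\sat_\co$ when the family needs to be shown. It is customary to
require $X\in\co$, but we shall not need this.

\begin{definition}
The {\em rank} of a formula is given by $r(A_k)=k$ and
$$r(\neg\phi)=r(\sk\phi)=r(\phi),\quad
r(\phi\land\chi)=\max\{r(\phi),r(\chi)\},\quad
r(\Box\phi)=r(\phi)+1.$$
\end{definition}

Passing to a subformula never raises the rank.

\section{Blocks and Splittings}

Fix a topological model $\cm=\langle X,\ct,i\rangle$, and write $S^\circ$
for the interior of $S$. Let $\cf_\cm$ be the smallest family that contains
every $i(A_k)$ and is closed under complement, finite intersection and
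interior, and put $\cf^\circ_\cm=\{S^\circ\mid S\in\cf_\cm\}$. We first
recall from (Georgatos~\cite{G94}) the notions that occur in the theorem.

\begin{definition}
A {\em finite splitting} is a finite family $\cf$ of opens closed under
intersection. The {\em remainder} of $U\in\cf$ is
$$\Rem{\cf}{U}\;=\;\dar U-\bigcup_{W\in\cf,\ U\not\sbs W}\dar W,
\qquad\hbox{where }\dar U=\{V\in\ct\mid V\sbs U\}.$$
A family $\cg$ of opens is {\em stable for} $\phi$ if, for each point $x$,
the truth value of $\phi$ is the same at all pairs $(x,V)$ with $V\in\cg$.
A finite splitting is {\em stable for} $\phi$ if all its remainders are.
\end{definition}

Thus $V\in\Rem{\cf}{U}$ means that $U$ is the least member of $\cf$ that
includes $V$. In particular, the remainders partition $\ct$ when $X\in\cf$.

\begin{definition}
Put $\cc_0=\{\emptyset,X\}$, and let $\cc_{n+1}$ be the Boolean algebra of
subsets of $X$ generated by
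$$\cc_n\;\cup\;\{S^\circ\mid S\in\cc_n\}\;\cup\;\{i(A_{n+1})\}.$$
The {\em $n$-blocks} are the minimal nonempty members of $\cc_n$. For pairs
we write $(x,U)\equiv_n(y,V)$ if $x$ and $y$ lie in the same $n$-block, and
$U$ and $V$ meet the same $n$-blocks.
\end{definition}

Each $\cc_n$ is a finite subalgebra of $\cf_\cm$. Its members are the unions
of $n$-blocks, and the partition of $X$ into $n$-blocks becomes finer as $n$
grows.

\begin{lemma}\label{lem:blocks}
If $r(\psi)\leq n$ and $(x,U)\equiv_n(y,V)$, then $x,U\sat\psi$ if and only
if $y,V\sat\psi$.
\end{lemma}

\begin{proof}
We use induction on $\psi$, for all $n$ and all pairs at once. For $k\leq n$
the set $i(A_k)$ is a union of $n$-blocks, which settles the atomic case.
The Boolean cases are immediate. In the other two, by symmetry, we need only
transfer truth from $(y,V)$ to $(x,U)$.

Suppose $y,V\sat\sk\phi$, and let $x'\in U$. The $n$-block of $x'$ contains
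some $y'\in V$. Then $(x',U)\equiv_n(y',V)$, so $x',U\sat\phi$.

Suppose $y,V\sat\Box\phi$, so that $r(\phi)\leq n-1$, and let $U'$ be open
with $x\in U'\sbs U$. Let $S$ be the union of the $(n-1)$-blocks that meet
$U'$, and put
$$V'=V\cap S^\circ.$$
Since $U'\sbs S^\circ\in\cc_n$, every $n$-block that meets $U'$ lies inside
$S^\circ$. It also meets $V$, because it meets $U$. Hence $y\in V'$, and $V'$
meets every $n$-block that $U'$ meets. So $V'$ meets every $(n-1)$-block
that $U'$ meets, and it meets no others because $V'\sbs S$. Thus
$(x,U')\equiv_{n-1}(y,V')$. As $y,V'\sat\phi$, we get $x,U'\sat\phi$.
\end{proof}

\begin{theorem}[Partition Theorem]\label{thm:main}
For every topological model $\cm=\langle X,\ct,i\rangle$ there is a family
$\{\cf^\psi\}_{\psi\in\cl}$ of finite splittings such that, for every $\psi$,
\begin{enumerate}
\item $X\in\cf^\psi\sbs\cf^\circ_\cm$;
\item for each $U\in\cf^\psi$, the set $U^\psi=\{x\in U\mid x,U\sat\psi\}$
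belongs to $\cf_\cm$;
\item for each subformula $\phi$ of $\psi$, including $\psi$ itself,
$\cf^\phi\sbs\cf^\psi$ and $\cf^\psi$ is stable for $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
$$\cf_n=\{S^\circ\mid S\in\cc_n\}\qquad\hbox{and}\qquad
\cf^\psi=\cf_{r(\psi)}.$$
The families $\cf_n$ are finite, increase with $n$, contain $X$ and lie in
$\cf^\circ_\cm$. They are closed under intersection because
$S^\circ\cap T^\circ=(S\cap T)^\circ$. This gives 1 and the inclusion in 3.
Now let $n=r(\psi)$ and $U\in\cf_n$.

If $x,y\in U$ lie in the same $n$-block, then $(x,U)\equiv_n(y,U)$. By
Lemma~\ref{lem:blocks}, $U^\psi$ is therefore the intersection of $U$ with a
union of $n$-blocks. Both sets belong to $\cf_\cm$, which gives 2.

If $V\in\Rem{\cf_n}{U}$, then $V$ and $U$ are included in the same members
of $\cf_n$. An open set misses an $n$-block $b$ exactly when it is included
in $(X-b)^\circ\in\cf_n$. So $(x,V)\equiv_n(x,U)$ for all $x\in V$. By
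Lemma~\ref{lem:blocks} the remainder is stable for every formula of rank at
most $n$, which gives 3.
\end{proof}

The proof shows a little more than was stated. All the splittings come from
the one chain $\cf_0\sbs\cf_1\sbs\cdots$, and $\cf_n$ serves for all formulae
of rank at most $n$ simultaneously.

\begin{example}
Take $\R$ with its usual topology and $i(A_1)=[0,1]$, and interpret every
other atom by $\emptyset$ or $\R$. The $1$-blocks are $[0,1]$ and its
complement. So $(0,\R)\equiv_1(\frac12,\R)$, although the formula
$\dam\sk A_1$, of rank $2$, holds only at the second pair. The $2$-blocks
are $\{0,1\}$, the interval $(0,1)$ and $\R-[0,1]$, and they are never split
again. Hence
$$\cf_2=\{\,\emptyset,\ (0,1),\ \R-[0,1],\ \R-\{0,1\},\ \R\,\}$$
is stable for every formula.
\end{example}

\section{Bases}

Both applications in (Georgatos~\cite{G94}) replace $\ct$ by a smaller
family, and we treat that step once. Blocks and $\equiv_n$ always refer to
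the topological model $\cm$.

\begin{definition}
A family $\co\sbs\ct$ is {\em $n$-adequate} if for every pair $(x,V)$ of
$\cm$ there is a $V'\in\co$ such that $x\in V'$, $(x,V')\equiv_n(x,V)$, and
every member of $\co$ that includes $V$ also includes $V'$.
\end{definition}

\begin{proposition}\label{prop:adequate}
Let $\co$ be $n$-adequate and $r(\psi)\leq n$. Whenever $x\in U\in\co$,
$$x,U\sat_\co\psi\quad\hbox{iff}\quad x,U\sat_\ct\psi.$$
Moreover, $\psi$ is satisfiable in $\langle X,\co,i\rangle$ if and only if it
is satisfiable in $\cm$.
\end{proposition}

\begin{proof}
In an induction on $\psi$, only $\psi=\Box\phi$ involves the family of sets.
Truth passes from $\ct$ to $\co$ by the induction hypothesis, since
$\co\sbs\ct$. Conversely, suppose $x,U\sat_\co\Box\phi$ and let $V\in\ct$
with $x\in V\sbs U$. The set $V'$ given by adequacy satisfies
$x\in V'\sbs U$, so $x,V'\sat_\co\phi$. The induction hypothesis gives
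$x,V'\sat_\ct\phi$, and Lemma~\ref{lem:blocks} gives $x,V\sat_\ct\phi$.

The last assertion follows from the first and Lemma~\ref{lem:blocks}, because
every pair of $\cm$ is $\equiv_n$-equivalent to a pair of
$\langle X,\co,i\rangle$.
\end{proof}

\begin{theorem}\label{thm:basis}
Let $\cb$ be a basis for $\ct$ closed under finite unions. Then $\sat_\cb$
and $\sat_\ct$ agree at all pairs $(x,U)$ with $U\in\cb$, and the models
$\langle X,\cb,i\rangle$ and $\cm$ have the same valid formulae.
\end{theorem}

\begin{proof}
We use Georgatos's finite union argument. Given $n$ and a pair $(x,V)$,
choose a finite subset of $V$ that contains $x$ and a point of each $n$-block
meeting $V$. Surround each chosen point by a member of $\cb$ inside $V$, and
let $V'$ be the union of these sets. Then $V'\in\cb$, $x\in V'\sbs V$ and
$(x,V')\equiv_n(x,V)$. So $\cb$ is $n$-adequate for every $n$. Apply
Proposition~\ref{prop:adequate} to a formula and to its negation.
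\end{proof}

A lattice of subsets of $X$ that contains $X$ is such a basis for the
topology it generates, and every topology is such a lattice. Lattices and
topologies therefore validate the same formulae, and a complete
axiomatisation for the former is complete for the latter. This is the answer
given in (Georgatos~\cite{G94}) to the conjecture of Moss and Parikh.

\section{Finite Models}

Define $p_0=1$ and $p_{n+1}=2^{p_n+1}p_n$. There are at most $p_n$ blocks at
level $n$. Indeed, each member of $\cc_n$ is a finite intersection of
complements of $n$-blocks. So $\cc_{n+1}$ is generated over $\cc_n$ by
$i(A_{n+1})$ and the sets $(X-b)^\circ$, with $b$ an $n$-block, and each new
generator at most doubles the number of blocks.

\begin{theorem}\label{thm:finite}
If $\psi$ is satisfiable in a topological model, then it is satisfiable in
one with at most $p_{r(\psi)+1}$ points.
\end{theorem}

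\begin{proof}
Let $\psi$ be satisfiable in $\cm$, put $n=r(\psi)$, and consider the finite
topology $\co=\ct\cap\cc_{n+1}$. Given a pair $(x,V)$ of $\cm$, let $V'$ be
the least member of $\co$ that includes $V$, and let $S$ be the union of the
$n$-blocks that meet $V$. Since $V\sbs S^\circ\in\co$, we have
$V\sbs V'\sbs S$, so $(x,V')\equiv_n(x,V)$. Thus $\co$ is $n$-adequate, and
$\psi$ is satisfiable in $\langle X,\co,i\rangle$ by
Proposition~\ref{prop:adequate}.

As in (Georgatos~\cite{G94}), we finish with a quotient. Write $x^*$ for the
$(n+1)$-block of $x$, and $T^*=\{x^*\mid x\in T\}$ for $T\sbs X$. The map
$T\mapsto T^*$ is a Boolean isomorphism from $\cc_{n+1}$ onto the powerset of
$X^*$, and for $T\in\cc_{n+1}$ we have $x\in T$ iff $x^*\in T^*$. Hence
$\co^*=\{U^*\mid U\in\co\}$ is a topology on $X^*$. Put $i^*(A_k)=i(A_k)^*$.
By induction on formulae $\phi$ of rank at most $n$,
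$$x,U\sat_\co\phi\quad\hbox{iff}\quad x^*,U^*\sat_{\co^*}\phi
\qquad(x\in U\in\co).$$
For atoms this holds because $i(A_k)\in\cc_{n+1}$ when $k\leq n$, and the
Boolean cases are immediate. For $\sk$, the points of $U^*$ are the $y^*$
with $y\in U$. For $\Box$, the open neighbourhoods of $x^*$ inside $U^*$ are
the $V^*$ with $V\in\co$ and $x\in V\sbs U$. So $\psi$ is satisfiable in
$\langle X^*,\co^*,i^*\rangle$.
\end{proof}

\begin{corollary}
The set of formulae valid in all topological models is decidable.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:finite} applied to $\neg\psi$, it suffices to evaluate
$\psi$ in the spaces with at most $p_{r(\psi)+1}$ points, under all
interpretations of its atoms. Up to isomorphism there are finitely many such
cases, and they can be listed effectively.
\end{proof}

By Theorem~\ref{thm:basis}, the last two results hold for lattices of subsets
as well.

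\end{document}
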